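\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\half}{(-\Delta)^{1/2}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[A short proof of homogenization with critical diffusion]
{A Short Proof of Periodic Homogenization for Hamilton-Jacobi-Bellman
Equations with Critical Fractional Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

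\begin{document}

\begin{abstract}
We give a short, self-contained proof of the homogenization theorem of Ciomaga,
Ghilli and Topp for weakly elliptic nonlocal Bellman equations of order one.
Correctors come from a three-point inequality. One comparison principle, which
needs no regularity, gives well-posedness of the oscillating and the effective
problems, and uniform convergence in the whole space. For symmetric kernels the
hypotheses are the original ones. For non-symmetric kernels we show that the
statement as printed is false, and we prove it under a condition on the extra
drift that the original argument uses without listing it.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the limit $\veps\to0$ in the Cauchy problem
\begin{equation}\label{eq:eps}
 u^\veps_t+H\Big(x,\frac x\veps,Du^\veps,u^\veps(\cdot,t)\Big)=0
 \ \text{ in }\R^d\times(0,T],\qquad u^\veps(\cdot,0)=u_0,
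\end{equation}
where $u_0$ is bounded and uniformly continuous, and
\begin{gather*}
 H(x,\xi,p,\phi)=\sup_{a\in\A}
 \big\{-\mathcal L^a(x,\xi,\phi)-b^a(x,\xi)\cdot p-f^a(x,\xi)\big\},\\
 \mathcal L^a(x,\xi,\phi)=\int_{\R^d}
 \big(\phi(x+z)-\phi(x)-\1_B(z)D\phi(x)\cdot z\big)K^a(\xi,z)\,dz .
\end{gather*}
The data are periodic in $\xi$. The kernels have order one, like the drift, and
may vanish in some directions. Ciomaga, Ghilli and Topp
\cite[Theorem 5.3]{CGT} state that $u^\veps$ converges locally uniformly to the
unique bounded continuous solution of
\begin{equation}\label{eq:eff}
 u_t+\overline H(x,Du,u(\cdot,t))=0\ \text{ in }\R^d\times(0,T],
 \qquad u(\cdot,0)=u_0,
\end{equation}
where $\overline H$ is the ergodic constant of a cell problem. All our
references to \cite{CGT} are to its arXiv version.

Cell problems and perturbed test functions go back to Lions, Papanicolaou and
Varadhan \cite{LPV} and Evans \cite{E}. In the nonlocal setting, Schwab \cite{S}
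treated uniformly elliptic equations, and Bardi, Cesaroni and Topp \cite{BCT}
coercive ones. Rates for stationary problems were later derived in
\cite{RT,CRT} from higher regularity of the effective solution; the regularity
theory of \cite{CRT} assumes uniform ellipticity and leaves a critical drift
aside. The main obstacle for \eqref{eq:eff} is uniqueness. Comparison results
for $x$-dependent L\'evy measures typically require regular solutions \cite{MS}
or continuity in a transport distance \cite{GMS}, and $\overline H$ is only
known implicitly.

The proof in \cite{CGT} starts from Lipschitz estimates on ellipticity cones, in
the line of \cite{BCI,BCCI}. It builds correctors by vanishing coercivity,
blow-up and the strong maximum principle. It then uses a sublinear bound on
their gradients and H\"older estimates for \eqref{eq:eff} to linearize with
extremal operators, and concludes by half-relaxed limits. We replace all of
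these steps by two short arguments.

The first is an Ishii-Lions argument \cite{IL} in which the whole gain comes
from an inequality between three aligned points, \eqref{eq:three}. This is an
analytic form of the refined basic coupling of Luo and Wang \cite{LW}, which
Liang and Wang \cite{LiW} extended to state-dependent kernels. It yields
comparison and Lipschitz bounds for the cell problem at the same time.

The second is a comparison principle for Hamiltonians of order one. We place a
single smooth function between the subsolution and the supersolution, using
Lasry-Lions regularization \cite{LL} as in Ilmanen's lemma \cite{B}. The two
nonlocal arguments then coincide. A logarithmic error remains, and it is removed
by choosing a good scale, in the spirit of Struwe's monotonicity trick
\cite{St}. The principle holds for sequences that solve the equation only
asymptotically, a variant of consistency in the sense of \cite{BS}. It therefore
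shows directly that $(u^\veps)$ is a Cauchy family.

The outcome is Theorem~\ref{thm:conv}. For symmetric kernels it has the
hypotheses of \cite{CGT} and a stronger conclusion. \emph{For non-symmetric
kernels the statement needs a correction.} Example~\ref{ex:1} satisfies all the
printed hypotheses, yet $u^\veps$ has no limit. We add a condition $(K4)$ on the
extra drift $b_K$. It is weaker than two properties that \cite{CGT} relies on: a
uniform Dini modulus for the kernel (in its Section 2.3), and H\"older
continuity of $b_K$ (when its Theorem 3.1 is applied to the cell problem).
Example~\ref{ex:2} shows that the first property alone does not provide the
Lipschitz correctors through which $\overline H$ is defined there.

Section~\ref{sec:pre} fixes the setting. Section~\ref{sec:reg} contains the
Lipschitz estimate, Section~\ref{sec:cell} the construction of $\overline H$,
and Section~\ref{sec:hom} comparison and convergence. The Appendix recalls
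Perron's method and gives the two examples.

\section{Preliminaries and assumptions}\label{sec:pre}

\subsection{Notations}
Let $Q=\R^d\times[0,T]$, with points $X=(x,t)$ and $Y=(y,s)$. Balls are
Euclidean, $B_r=B_r(0)$ and $B=B_1$. Periodic means $\Z^d$-periodic. The space
$\mathcal C^2_b$ consists of the $\mathcal C^2$ functions that are bounded
together with their first two derivatives; its norm is
$\|\cdot\|_{\mathcal C^2}$. For a function $\phi$ and a Borel function $h$ on
$\R^d$, put
\[
 J_x\phi(z)=\phi(x+z)-\phi(x)-\1_B(z)D\phi(x)\cdot z,\qquad
 N(h)=\sup_{\R^d}|h|+\int_0^1\sup_{B_r}|h|\,\frac{dr}{r^2}.
\]
If $|h|\le m$ outside $B$ and $|h(z)|\le\min(A|z|^2,\,m+P|z|)$ in $B$, then
splitting the integral at $\rho$ gives
\begin{equation}\label{eq:N}
 N(h)\le A\rho+m/\rho+P(1+|\ln\rho|),\qquad 0<\rho\le1 .
\end{equation}

\subsection{Assumptions}
As in \cite{CGT}, $\A$ is a compact metric space, $b$ and $f$ are bounded and
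continuous, and $K\ge0$ is continuous in $(a,\xi,z)$ for $z\ne0$. The hypotheses
of \cite[Theorem 5.3]{CGT} are the following, with constants independent of $a$,
$\xi$, $\xi'$ and $\rho>0$.
\begin{itemize}
\item[$(H0)$] $b^a$ and $f^a$ are periodic in $\xi$.
\item[$(H1)$] $b^a$ and $f^a$ are Lipschitz in $(x,\xi)$.
\item[$(K0)$] $K^a$ is periodic in $\xi$.
\item[$(K1)$] $\int\min(1,|z|^2)K^a(\xi,z)\,dz\le C_K$.
\item[$(K2)$] To each $p\in\R^d$ corresponds $\eta\in(0,1)$ such that the
 integral of $|z|^2K^a(\xi,z)$ over
 $\{z\in B_\rho:|p\cdot z|\ge(1-\eta)|p||z|\}$ is at least
 $c_K\eta^{(d-1)/2}\rho$, with $c_K>0$.
\item[$(K3)$] With $G(z)=|K^a(\xi,z)-K^a(\xi',z)|$, the three integrals
 $\int_{B_\rho}|z|^2G$, $\int_{B\setminus B_\rho}|z|G$ and $\int_{B_\rho^c}G$
 are at most $C_K|\xi-\xi'|$ times $\rho$, $|\ln\rho|$ and $\rho^{-1}$
 respectively.
\end{itemize}
In addition, one of the next two conditions holds.
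\begin{itemize}
\item[$(Ks)$] $K^a(\xi,\cdot)$ is even and homogeneous of degree $-d-1$.
\item[$(Kns)$] $K^a(\xi,z)=k^a(\xi,z)|z|^{-d-1}$ for $z\in B\setminus\{0\}$,
 where each $k^a$ is bounded and continuous, and
 $\int_0^1\sup_{|z|\le r}|k^a(\xi,z)-k^a(\xi,0)|\,\frac{dr}r\le C_K$.
\end{itemize}
These hypotheses are in force throughout. To treat both cases together, set
$K_0^a=K^a$ under $(Ks)$ and $K_0^a(\xi,z)=k^a(\xi,0)|z|^{-d-1}$ under $(Kns)$,
and define
\[
 R^a=K^a-K_0^a,\qquad b_K^a(\xi)=-\int_B z\,R^a(\xi,z)\,dz,\qquad
 \mathcal I^a(\xi,\psi)=\int J_\xi\psi(z)\,K_0^a(\xi,z)\,dz .
\]
The added condition reads as follows.
\begin{itemize}
\item[$(K4)$] (i) $\sup_{a,\xi}\int_{B_\rho}|z|\,|R^a(\xi,z)|\,dz\to0$ as
 $\rho\to0$.\\
 (ii) $|b_K^a(\xi)-b_K^a(\xi')|\le\omega(|\xi-\xi'|)$, with $\omega$
 nondecreasing and $\int_0^1\omega(r)\frac{dr}r<\infty$.
\end{itemize}
Under $(Ks)$ it is automatic, because $R^a=0$. Under $(Kns)$ it holds, for
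instance, if $|k^a(\xi,z)-k^a(\xi,0)|\le C\big|\ln|z|\big|^{-1-\sigma}$ in $B$
for some $\sigma>0$. In that case $(K3)$ gives
$|b_K^a(\xi)-b_K^a(\xi')|\le C|\xi-\xi'||\ln\rho|+C|\ln\rho|^{-\sigma}$ for all
$\rho<1$, so $b_K^a$ is H\"older continuous.

\begin{lemma}\label{lem:K}
\emph{(a)} We have $K_0^a\le C|z|^{-d-1}$. Moreover $K$ and $K_0$ both satisfy
\[
 \int|h|\,K^a(\xi,z)\,dz\le CN(h),\qquad
 \int|h|\,|K^a(\xi,z)-K^a(\xi',z)|\,dz\le C|\xi-\xi'|N(h).
\]
\emph{(b)} There is $c_0>0$ with the following property. For all $a$, $\xi$ and
$r>0$ there is a ball of radius $r$, disjoint from $B_r$, on which
$K_0^a(\xi',\cdot)\ge c_0r^{-d-1}$ whenever $|\xi'-\xi|\le c_0$.
\end{lemma}

\begin{proof}
The integral bound in $(Kns)$ implies
$|k^a(\xi,z)-k^a(\xi,0)|\le C_K/\big|\ln|z|\big|$ in $B$. So in both cases
$\tau^{d+1}K^a(\xi,\tau z)\to K_0^a(\xi,z)$ as $\tau\to0$, uniformly in
$(a,\xi)$ and locally uniformly in $z\ne0$. Hence $K_0$ is continuous for
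$z\neq0$. By compactness and homogeneity $K_0\le C|z|^{-d-1}$, and $K$ obeys
the same bound in $B_{1/2}$. With $(K1)$, both kernels have mass at most
$C/\rho$ outside $B_\rho$, for $\rho\le1$. The last bound in $(K3)$ is scale
invariant, so it passes to $K_0$ by Fatou's lemma. Summing over the dyadic
shells of $B_{1/2}$ gives (a).

By $(K2)$, $\int_B|z|^2K_0^a\,dz=\lim_{\rho\to0}\rho^{-1}
\int_{B_\rho}|z|^2K^a\,dz>0$. Thus $\max_{|w|=1}K_0^a(\xi,w)$ is positive, and
by compactness it is bounded below. By uniform continuity there is
$c\in(0,1/2)$ such that each $(a,\xi)$ admits a unit vector $w$ with
$K_0^a(\xi',z)\ge c$ for $|\xi'-\xi|\le c$ and $|z-w|\le c$. Dilating by $r/c$
gives (b) with $c_0=c^{d+2}$.
\end{proof}

\subsection{Viscosity solutions}
Our Hamiltonians depend on $\phi$ only through $h=J_x\phi$. We regard them as
functions $\HH(x,p;h)$, defined when $N(h)<\infty$, and write
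$\HH(x,p,\phi)=\HH(x,p;J_x\phi)$. We use two structure conditions.
\begin{itemize}
\item[$(S1)$] $|\HH(x,0;0)|\le C$, and
 \[\HH(x,p;h)-\HH(x,p';h')\le C|p-p'|+\sup_{a,\xi}\int(h'-h)K^a(\xi,z)\,dz.\]
\item[$(S2)$] $|\HH(x,p;h)-\HH(y,p;h)|\le C|x-y|\big(1+|p|+N(h)\big)$.
\end{itemize}
By Lemma~\ref{lem:K}, the Hamiltonian of \eqref{eq:eps} satisfies both. Only
the constant in $(S2)$ depends on $\veps$.

For $\phi\in\mathcal C^2_b(Q)$ let
$E[\phi](X)=\phi_t(X)+\HH(x,D\phi(X),\phi(\cdot,t))$. For $|X-X'|\le1$,
inequality \eqref{eq:N} with $\rho=1$ and with $\rho=|X-X'|^{1/2}$ gives
\begin{equation}\label{eq:J}
 N\big(J_x\phi(\cdot,t)\big)\le C\|\phi\|_{\mathcal C^2},\qquad
 N\big(J_x\phi(\cdot,t)-J_{x'}\phi(\cdot,t')\big)
 \le C\|\phi\|_{\mathcal C^2}|X-X'|^{1/2}.
\end{equation}
Consequently
\begin{equation}\label{eq:E}
 |E[\phi]-E[\phi']|\le C\|\phi-\phi'\|_{\mathcal C^2},\qquad
 |E[\phi](X)-E[\phi](X')|\le C(1+\|\phi\|_{\mathcal C^2})|X-X'|^{1/2},
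\end{equation}
and the first bound uses only $(S1)$.

\begin{definition}\label{def:sol}
A bounded upper semicontinuous function $u$ on $Q$ is a \emph{subsolution} of
$u_t+\HH=0$ if $E[\phi](X)\le0$ whenever $\phi\in\mathcal C^2_b(Q)$ and $u-\phi$
attains its maximum over $Q$ at a point $X$ with $t>0$. Supersolutions,
solutions and the stationary case are defined in the corresponding way.
\end{definition}

The definition in \cite{CGT}, taken from \cite{BI}, is in \emph{split form}.
There $\phi$ touches $u$ only in a cylinder
$B_\rho(x)\times(t-\rho,t+\rho)$, and $\HH$ is evaluated on the function
$\tilde\phi$ equal to $\phi(\cdot,t)$ in $B_\rho(x)$ and to $u(\cdot,t)$
elsewhere. By $(S1)$ the split form implies Definition~\ref{def:sol}.

The converse holds if $u$ is uniformly continuous, and also if the kernels in
$(S1)$ are bounded by $C|z|^{-d-1}$. Indeed, let $u_n\in\mathcal C^2_b$ decrease
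to $u$, uniformly in the first case. Let $\theta_n$ be cutoffs supported in the
cylinder, equal to $1$ near $X$ and increasing to its indicator function. Then
$\phi_n=\theta_n\phi+(1-\theta_n)u_n$ touches $u$ globally at $X$. The kernels
are bounded on compact sets away from $z=0$, so
$\sup_{a,\xi}\int|\phi_n(x+z,t)-\tilde\phi(x+z)|K^a\,dz\to0$, and $(S1)$ lets us
pass to the limit.

Finally let $\chi(X)=|X|^2/(1+|X|^2)$. If $w$ is bounded and upper
semicontinuous on $Q$, and $w(X)\ge\sup w-\sigma^2$ with $0<\sigma<1$, then
\begin{equation}\label{eq:almost}
 w-\sigma\chi(\cdot-X)\ \text{ attains its maximum at some $X'$, with }\
 \chi(X'-X)\le\sigma,\quad w(X')\ge w(X).
\end{equation}
The reason is that, outside the compact set $\{\chi(\cdot-X)\le\sigma\}$, this
function is smaller than at $X$.

\subsection{The expansion}
Let $\xi=x/\veps$, and let $\psi$ be a Borel function that is $\mathcal C^2$
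near $\xi$. Since $K_0$ is even and homogeneous, writing $K=K_0+R$ gives the
identity
\[
 \mathcal L^a\big(x,\xi,\veps\psi(\cdot/\veps)\big)
 =\mathcal I^a(\xi,\psi)+b_K^a(\xi)\cdot D\psi(\xi)
 +\int\veps\big(\psi(\xi+z/\veps)-\psi(\xi)\big)R^a(\xi,z)\,dz ,
\]
provided $\psi$ is bounded. This fixes the sign of $b_K$, which is reversed in
\cite{CGT}. If $|\psi(\xi+z)-\psi(\xi)|\le A\min(|z|,1)$, the last integral is
at most $A\big(\int_{B_\rho}|z||R^a|\,dz+C\veps/\rho\big)$ in absolute value.
Taking $\rho=\sqrt\veps$, we get under $(K4)$(i)
\begin{equation}\label{eq:exp}
 \big|\mathcal L^a\big(x,\xi,\veps\psi(\cdot/\veps)\big)
 -\mathcal I^a(\xi,\psi)-b_K^a(\xi)\cdot D\psi(\xi)\big|\le A\,o_\veps(1),
\end{equation}
uniformly in $a$, $x$ and $\psi$.

\section{Regularity estimates}\label{sec:reg}

In this section and the next we assume $(K4)$. Fix $x\in\R^d$ and a family
$g=(g^a)$ of periodic functions with
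$\|g\|:=\sup_a(\|g^a\|_\infty+\Lip g^a)<\infty$. Set
\[
 F_{x,g}(\xi,q,\psi)=\sup_{a\in\A}
 \big\{-\mathcal I^a(\xi,\psi)-\tilde b^a(\xi)\cdot q-g^a(\xi)\big\},
 \qquad \tilde b^a=b^a(x,\cdot)+b_K^a .
\]
This Hamiltonian satisfies $(S1)$ with the kernels $K_0^a\le C|z|^{-d-1}$, so
the split form is available for all sub- and supersolutions.

\begin{theorem}\label{thm:Lip}
Let $\delta>0$. Let $u$ be a periodic subsolution and $v$ a periodic
supersolution of $\delta\psi+F_{x,g}(\xi,D\psi,\psi)=0$. Then
\[
 u(\xi)-v(\xi')\le C\big(\|g\|+(\sup u-\inf v)^+\big)|\xi-\xi'|
 \quad\text{for all }\xi,\xi',
\]
with $C$ independent of $\delta$, $x$ and $g$. In particular $u\le v$.
\end{theorem}

\begin{proof}
\emph{Step 1. The penalization.}
Let $\varpi(r)=\omega(r)+\sqrt r$. For $0<r_0\le\min(c_0,1/2)$, to be chosen,
define
\[
 \varphi(0)=0,\qquad
 \varphi'(r)=\int_{\min(r,2r_0)}^{2r_0}\varpi(\tau)\frac{d\tau}\tau,\qquad
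 \kappa=\varphi'(0).
\]
Then $\varphi$ is concave and nondecreasing,
$0\le\varphi(r)\le\kappa\min(r,1)$, and $\kappa\to0$ as $r_0\to0$. For
$r\le r_0$,
\begin{equation}\label{eq:conc}
 2\varphi(r)-\varphi(2r)=\int_0^r\!\int_t^{t+r}\frac{\varpi(\tau)}\tau\,d\tau\,dt
 \ge\int_0^r t\,\frac{\varpi(r)}{2r}\,dt=\frac{r\varpi(r)}4 .
\end{equation}
Take $L>(\sup u-\inf v)^+/\varphi(r_0)$, write
$\langle e\rangle=(|e|^2+\eta^2)^{1/2}$ for $\eta\ge0$, and let
\[
 M_\eta=\max_{\xi,\xi'}
 \big\{u(\xi)-v(\xi')-L\varphi(\langle\xi-\xi'\rangle)\big\}.
\]
The maximum exists by periodicity. Suppose $M_0>0$. For small $\eta>0$ we then
have $M_\eta\ge M_0/2$. Let $(\xi,\xi')$ be a maximum point, and put
\[
 e=\xi-\xi',\qquad r=\langle e\rangle,\qquad p=L\varphi'(r)e/r .
\]
The choice of $L$ forces $r<r_0$, and $|p|\le L\kappa$.

\smallskip
\emph{Step 2. The viscosity inequalities.}
Concavity and $\langle e+z\rangle\le(\langle e+z\rangle^2+r^2)/(2r)$ give
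\[
 L\varphi(\langle e+z\rangle)-L\varphi(r)\le p\cdot z+L\kappa|z|^2/(2r).
\]
The left side is also at most $L\kappa\min(|z|,1)$. Hence paraboloids with
gradient $p$ touch $u$ from above at $\xi$ and $v$ from below at $\xi'$, and the
functions
\[
 h_1(z)=u(\xi+z)-u(\xi)-\1_B(z)\,p\cdot z,\qquad
 h_2(z)=v(\xi'+z)-v(\xi')-\1_B(z)\,p\cdot z
\]
satisfy $h_1\le\ell$ and $h_2\ge-\ell$, where
$\ell(z)=2L\kappa\min(|z|^2/r,|z|,1)$. Use the paraboloids in $B_\rho$, with
$\rho<r$, and subtract the two inequalities. For some $a=a(\rho)$, writing
$K_1=K_0^a(\xi,\cdot)$ and $K_2=K_0^a(\xi',\cdot)$, we get
\begin{equation}\label{eq:visc}
 \delta M_0/2\le\int_{B_\rho^c}(h_1K_1-h_2K_2)\,dz
 +CL\kappa\,\varpi(r)+\|g\|\,r+O(\rho).
\end{equation}

\emph{Step 3. The nonlocal estimate.}
By maximality, $W:=h_2-h_1\ge0$. As in \cite{BCI}, we separate the common part
of the kernels:
\[
 h_1K_1-h_2K_2\le-W\min(K_1,K_2)+\ell\,|K_1-K_2| .
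\]
By Lemma~\ref{lem:K}(a), the last term has integral at most
$CrN(\ell)=2CL\kappa r(2+|\ln r|)\le C'L\kappa\varpi(r)$. For the first term,
use $\xi'+e=\xi$, the definition of $M_\eta$, and \eqref{eq:conc}:
\begin{equation}\label{eq:three}
\begin{aligned}
 W(z)+W(z+e)&=2\big[u(\xi)-v(\xi')\big]-\big[u(\xi+z)-v(\xi+z)\big]\\
 &\qquad-\big[u(\xi+z+e)-v(\xi'+z)\big]\\
 &\ge L\big(2\varphi(r)-\varphi(\eta)-\varphi(2r)\big)
 \ge L\big(r\varpi(r)/4-\kappa\eta\big).
\end{aligned}
\end{equation}
Lemma~\ref{lem:K}(b) provides a ball $B_{2r}(w)\subset B_\rho^c$ on which
$\min(K_1,K_2)\ge c_0(2r)^{-d-1}$. If $z\in B_r(w)$, then both $z$ and $z+e$
lie in this ball. Integrating \eqref{eq:three} over $B_r(w)$ therefore gives
\[
 \int_{B_\rho^c}W\min(K_1,K_2)\,dz\ge c_1L\big(\varpi(r)-4\kappa\eta/r\big)^+ .
\]

\emph{Step 4. The conclusion.}
Insert these bounds in \eqref{eq:visc} and let $\rho\to0$:
\[
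 \delta M_0/2\le(C_1L\kappa+\|g\|)\,\varpi(r)
 -c_1L\big(\varpi(r)-4\kappa\eta/r\big)^+ .
\]
The constants $c_1,C_1>0$ depend only on the data. Fix $r_0$ so that
$C_1\kappa\le c_1/4$, and require also $L\ge4\|g\|/c_1$. The right side is then
at most $c_1L\varpi(r)/2$, and it is positive only if
$\varpi(r)<8\kappa\eta/r$. Thus $r^{3/2}<8\kappa\eta$. As $\eta\to0$ we get
$\varpi(r)\to0$, which contradicts $M_0>0$. So $M_0\le0$, and
$u(\xi)-v(\xi')\le L\kappa|\xi-\xi'|$ for every $L$ as above.
\end{proof}

\section{The cell problem and the effective Hamiltonian}\label{sec:cell}

\subsection{The cell problem}

\begin{theorem}\label{thm:cell}
There is a unique constant $\lambda=\Lambda(x,g)$ for which
$F_{x,g}(\xi,D\psi,\psi)=\lambda$ has a periodic solution. There is such a
solution with $\Lip\psi\le C\|g\|$, and $|\lambda|\le\|g\|$. Moreover
$\Lambda(x,g)\le\mu$ whenever $F_{x,g}=\mu$ has a periodic subsolution.
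\end{theorem}

\begin{proof}
Perron's method (Section~\ref{sec:Perron}) gives a periodic function
$\psi^\delta$, with $|\delta\psi^\delta|\le\|g\|$, whose upper and lower
envelopes are a sub- and a supersolution of $\delta\psi+F_{x,g}=0$. By
Theorem~\ref{thm:Lip} it is a Lipschitz solution.

Test with constants at a maximum point $\xi_1$ and a minimum point $\xi_2$ of
$\psi^\delta$. This gives
\begin{align*}
 \sup_a\int_{B^c}\big(\max\psi^\delta-\psi^\delta(\xi_1+z)\big)
   K_0^a(\xi_1,z)\,dz&\le2\|g\|,\\
 \inf_a\int_{B^c}\big(\psi^\delta(\xi_2+z)-\min\psi^\delta\big)
   K_0^a(\xi_2,z)\,dz&\le2\|g\|.
\end{align*}
By Lemma~\ref{lem:K}(b) with $r=\sqrt d$, each kernel is at least a fixed
positive constant on some unit cube in $B^c$. So the maximum and the minimum of
$\psi^\delta$ are both within $C\|g\|$ of its mean. Theorem~\ref{thm:Lip} now
gives $\Lip\psi^\delta\le C\|g\|$. Along a sequence $\delta\to0$, the functions
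$\psi^\delta-\psi^\delta(0)$ and $-\delta\psi^\delta$ converge uniformly to a
solution $\psi$ and its constant $\lambda$.

Let $\psi'$ be a periodic subsolution with constant $\mu$, and $\psi''$ a
periodic supersolution with constant $\mu'>\mu$. For any $c\in\R$ and $\delta$
small enough, $\psi'+c$ and $\psi''$ are a sub- and a supersolution of
$\delta\psi+F_{x,g}=(\mu+\mu')/2$. Then $\psi'+c\le\psi''$ for every $c$, which
is impossible. This proves uniqueness and the last assertion.
\end{proof}

\subsection{The effective Hamiltonian}
Define
\begin{equation}\label{eq:Hbar}
 \overline H(x,p;h)=\Lambda(x,g),\qquad
 g^a(\xi)=f^a(x,\xi)+b^a(x,\xi)\cdot p+\int h(z)K^a(\xi,z)\,dz .
\end{equation}
For $h=J_x\phi$ this is the effective Hamiltonian $\overline H(x,p,\phi)$ of
\cite{CGT}. By Lemma~\ref{lem:K}(a),
\begin{equation}\label{eq:g}
 \|g\|\le C\big(1+|p|+N(h)\big).
\end{equation}

\begin{prop}\label{prop:Hbar}
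$\overline H$ satisfies $(S1)$ and $(S2)$.
\end{prop}

\begin{proof}
Let $\psi$ be the Lipschitz corrector for $(x,g)$. A test function has gradient
at most $C\|g\|$ at any point where it touches $\psi$. So $\psi$ is a
subsolution for $F_{y,g'}$, with the constant on the right below, and
Theorem~\ref{thm:cell} gives
\[
 \Lambda(y,g')\le\Lambda(x,g)+C|x-y|\,\|g\|+\sup_{a,\xi}\big(g^a-g'^a\big)(\xi).
\]
Both conditions now follow from \eqref{eq:Hbar}, \eqref{eq:g} and $(H1)$.
\end{proof}

\section{The homogenization}\label{sec:hom}

We begin with an arbitrary Hamiltonian $\HH$ satisfying $(S1)$ and $(S2)$. The
initial datum $u_0$ is fixed.

\begin{definition}\label{def:asym}
A uniformly bounded sequence $(u_n)$ of functions on $Q$ is an \emph{asymptotic
subsolution} of $u_t+\HH=0$ if
\begin{itemize}
\item[(i)] $u_n(x,t)\le u_0(x)+\omega_0(t)$ for some modulus of continuity
 $\omega_0$;
\item[(ii)] along any subsequence, $\limsup E[\phi_n](X_n)\le0$ whenever
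 $(\phi_n)$ is bounded in $\mathcal C^2_b(Q)$, $\inf t_n>0$, and $X_n$ is an
 \emph{almost maximum point}, that is,
 $(u_n-\phi_n)(X_n)-\sup_Q(u_n-\phi_n)\to0$.
\end{itemize}
Asymptotic supersolutions are defined symmetrically.
\end{definition}

\begin{lemma}\label{lem:exact}
A uniformly bounded sequence of subsolutions with $u_n(\cdot,0)\le u_0$ is an
asymptotic subsolution, and $\omega_0$ depends only on $u_0$ and the constants
in $(S1)$ and Lemma~\ref{lem:K}. The symmetric statement holds for
supersolutions.
\end{lemma}

\begin{proof}
Property (ii) follows from \eqref{eq:almost} and \eqref{eq:E}. For (i), let
$\phi_0\in\mathcal C^2_b(\R^d)$ with $\phi_0\ge u_0$. Choose
$C_0=C(1+\|\phi_0\|_{\mathcal C^2})$ so that $E[\phi_0+C_0t]\ge1$. Suppose that
$w=u_n-\phi_0-C_0t$ has a positive supremum. For small $\sigma$,
\eqref{eq:almost} gives a point $X'$ with $w(X')>0$, hence $t'>0$. The
subsolution inequality at $X'$ implies $1-C\sigma\le0$, which is false. So (i)
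holds with $\omega_0(t)=\inf_{\phi_0}(\|\phi_0-u_0\|_\infty+C_0t)$.
\end{proof}

\begin{theorem}\label{thm:comp}
Let $(u_n)$ be an asymptotic subsolution and $(v_n)$ an asymptotic
supersolution. Then $\limsup\big(u_n(X_n)-v_n(Y_n)\big)\le0$ whenever
$|X_n-Y_n|\to0$.
\end{theorem}

\begin{proof}
Suppose that $u_n(X_n)-v_n(Y_n)\ge3\mu>0$ along a subsequence. Let
$\gamma=\mu/T$ and $w_n=u_n-\gamma t$, and let $m$ bound all $|w_n|$ and
$|v_n|$.

\smallskip
\emph{Step 1. Doubling of variables.}
Set
\[
 M_n(\eta)=\sup_{X,Y\in Q}\Big\{w_n(X)-v_n(Y)-\frac{|X-Y|^2}{4\eta^2}\Big\}.
\]
After a diagonal extraction, $M_n(2^{-j})\to m_j$ for each $j\ge0$. The sequence
$(m_j)$ is nonincreasing and $m_j\ge2\mu$. So the numbers $d_j=m_{j-1}-m_j\ge0$
are summable, and since $\sum1/j=\infty$,
\begin{equation}\label{eq:dj}
 \liminf_{j\to\infty}\,j\,d_j=0 .
\end{equation}
Fix $j\geq1$ and $\eta=2^{-j}$. From now on we drop the index $n$, and $o(1)$
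refers to $n\to\infty$. Let $(\bar X,\bar Y)$ realize $M=M(\eta)$ up to $o(1)$,
and put
\[
 \bar Z=(\bar X+\bar Y)/2,\qquad e=(\bar Y-\bar X)/2 .
\]
Using the same pair in $M(2\eta)$ gives
\begin{equation}\label{eq:e}
 |e|^2/\eta^2\le\tfrac43\,d_j+o(1).
\end{equation}
For large $n$, property (i) gives
$\mu\le u(\bar X)-v(\bar Y)\le\omega_0(\bar t)+\omega_0(\bar s)
+|u_0(\bar x)-u_0(\bar y)|$. As $|e|\le C\eta$, this forces
$\bar t,\bar s\ge\eta$ if $j$ is large.

\smallskip
\emph{Step 2. A common test function.}
On $\R^{d+1}$ define
\[
 U(Y)=\max\Big\{-m,\ \sup_{X\in Q}\Big(w(X)-\frac{|X-Y|^2}{4\eta^2}\Big)\Big\},
 \qquad
 \phi(Z)=\inf_{Y\in\R^{d+1}}\Big\{U(Y)+\frac{|Z-Y|^2}{2\eta^2}\Big\}.
\]
Then $|\phi|\le m$, and $\phi-|Z|^2/(2\eta^2)$ is concave. Also
\[
 \phi(Z)+\frac{|Z|^2}{2\eta^2}
 =\inf_Y\Big\{U(Y)+\frac{|Y|^2}{4\eta^2}+\frac{|Z-Y/2|^2}{\eta^2}\Big\}
\]
is convex, because the expression in braces is convex in $(Y,Z)$. So
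$\phi\in\mathcal C^{1,1}$ and $|D^2\phi|\le\eta^{-2}$. For $X,Y\in Q$ and all
$Z$,
\begin{equation}\label{eq:sandwich}
 w(X)-\frac{|Z-X|^2}{2\eta^2}\le\phi(Z)\le v(Y)+M+\frac{|Z-Y|^2}{2\eta^2}.
\end{equation}
The left inequality comes from $|X-Y|^2\le2|Z-X|^2+2|Z-Y|^2$, and the right one
from $U\le v+M$ on $Q$.

At $(X,Y,Z)=(\bar X,\bar Y,\bar Z)$ the outer members of \eqref{eq:sandwich}
differ by $o(1)$. Taking $Z=X+e$ on the left, we see that $\bar X$ is an almost
maximum point of $w-\phi(\cdot+e)$. Taking $Z=Y-e$ on the right, we see that
$\bar Y$ is an almost minimum point of $v-\phi(\cdot-e)$. For $Y=\bar Y$, the
gap in the right inequality is a nonnegative function of $Z$. Its Hessian is
bounded by $2\eta^{-2}$ and its value at $\bar Z$ is $o(1)$, so its gradient at
$\bar Z$ is $o(1)$. Hence the spatial gradient $p=D\phi(\bar Z)$ satisfies
\[
 |p|\le|e|/\eta^2+o(1).
\]
We mollify $\phi$ at scale $1/n$. This preserves all these properties and gives
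a bounded sequence in $\mathcal C^2_b$.

\smallskip
\emph{Step 3. The conclusion.}
Test $u$ with $\phi(\cdot+e)+\gamma t$ at $\bar X$, and $v$ with $\phi(\cdot-e)$
at $\bar Y$. Both inequalities involve the same $\phi_t(\bar Z)$, the same $p$,
and the same spatial increment $h$ of $\phi$ at $\bar Z$. By $(S2)$,
\[
 \gamma\le\HH(\bar y,p;h)-\HH(\bar x,p;h)+o(1)
 \le C|e|\big(1+|p|+N(h)\big)+o(1).
\]
By \eqref{eq:N} with $\rho=\eta$, we have $N(h)\le C/\eta+(1+j)|p|$. Therefore
$\gamma\le C\big(|e|/\eta+j|e|^2/\eta^2\big)+o(1)$, and \eqref{eq:e} gives
$\gamma\le C\big(\sqrt{d_j}+jd_j\big)$ for all large $j$, with $C$ independent
of $j$. This contradicts \eqref{eq:dj}.
\end{proof}

Applied to constant sequences, Lemma~\ref{lem:exact} and Theorem~\ref{thm:comp}
give the usual comparison principle, and show that bounded solutions are
uniformly continuous. Together with Perron's method (Section~\ref{sec:Perron}),
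they show that \eqref{eq:eps} has a unique bounded solution $u^\veps$, and that
\begin{equation}\label{eq:barrier}
 |u^\veps(x,t)-u_0(x)|\le\omega_0(t),\qquad
 \text{with $\omega_0$ independent of $\veps$.}
\end{equation}
These facts do not use $(K4)$.

\begin{prop}\label{prop:ptf}
Assume $(K4)$. If $\veps_n\to0$, then $(u^{\veps_n})$ is both an asymptotic
subsolution and an asymptotic supersolution of \eqref{eq:eff}.
\end{prop}

\begin{proof}
The two cases are symmetric, and (i) is \eqref{eq:barrier}. Write
$\veps=\veps_n$. Suppose that, along a subsequence, $\phi_n$ and $X_n$ are as in
(ii) and
\[
 \partial_t\phi_n(X_n)+\lambda_n\ge\nu>0,\qquad
 \lambda_n=\overline H\big(x_n,D\phi_n(X_n),\phi_n(\cdot,t_n)\big).
\]
Adding constants, we may assume $\sup(u^\veps-\phi_n)=0$. Let $g_n$ be the source
term in \eqref{eq:Hbar} for $\lambda_n$, and let $\psi_n$ be its corrector, with
$\psi_n(0)=0$. By \eqref{eq:J}, \eqref{eq:g} and Theorem~\ref{thm:cell}, the
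$\psi_n$ are uniformly Lipschitz and uniformly bounded. For
$0<r<\min(1,\inf t_n)$ put
\[
 \Phi=\phi_n+r\big(\chi(\cdot-X_n)-r^2/4\big),\qquad
 w(x,t)=\Phi(x,t)+\veps\psi_n(x/\veps).
\]
Since $\chi\ge r^2/2$ outside $B_r$, for large $n$ we have
\begin{equation}\label{eq:w}
 w>u^\veps\ \text{ in }Q\setminus B_r(X_n),\qquad w(X_n)<u^\veps(X_n).
\end{equation}

We claim that $w$ is a supersolution of \eqref{eq:eps} in $B_r(X_n)$, if $r$ is
small and $n$ is large. Let $\theta\in\mathcal C^2_b(Q)$ touch $w$ globally from
below at $X\in B_r(X_n)$. Then $\theta_t(X)\ge\Phi_t(X)$, and the function
$\zeta=\veps^{-1}(\theta-\Phi)(\veps\,\cdot,t)$ touches $\psi_n$ from below at
$\xi=x/\veps$. So $q=D\zeta(\xi)$ satisfies $|q|\le\Lip\psi_n$. Let
$\tilde\zeta$ equal $\zeta$ in a small ball around $\xi$ and $\psi_n$ elsewhere.
Then $\tilde\zeta\ge\zeta$ and, if the ball is small enough,
$|\tilde\zeta(\xi+z)-\tilde\zeta(\xi)|\le C\min(|z|,1)$ with $C$ independent of
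$n$ and $\theta$. By \eqref{eq:exp},
\[
 \mathcal L^a(x,\xi,\theta(\cdot,t))\le\mathcal L^a(x,\xi,\Phi(\cdot,t))
 +\mathcal I^a(\xi,\tilde\zeta)+b_K^a(\xi)\cdot q+o(1).
\]
Also $D\theta(X)=D\Phi(X)+q$. By $(H1)$ and \eqref{eq:J}, replacing $(X,\Phi)$ by
$(X_n,\phi_n)$ in the slow variables costs at most $C\sqrt r$, uniformly in $a$
and $\xi$. Hence
\begin{align*}
 \theta_t(X)+H\big(x,\xi,D\theta(X),\theta(\cdot,t)\big)
 &\ge\partial_t\phi_n(X_n)+F_{x_n,g_n}(\xi,q,\tilde\zeta)-C\sqrt r-o(1)\\
 &\ge\nu-C\sqrt r-o(1),
\end{align*}
where the last step is the cell equation in split form. This proves the claim.

By the claim and \eqref{eq:w}, $\min(u^\veps,w)$ is a supersolution of
\eqref{eq:eps} in all of $Q$, with initial value $u_0$. Comparison for
\eqref{eq:eps} gives $u^\veps\le w$, which contradicts \eqref{eq:w}.
\end{proof}

\begin{theorem}\label{thm:conv}
Assume $(H0)$, $(H1)$ and $(K0)$--$(K3)$. Assume also either $(Ks)$, or $(Kns)$
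and $(K4)$. Then \eqref{eq:eps} and \eqref{eq:eff} have unique bounded
continuous viscosity solutions $u^\veps$ and $u$, and $u^\veps\to u$ uniformly
on $\R^d\times[0,T]$. This holds with Definition~\ref{def:sol} and with the
split form.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Hbar}, Theorem~\ref{thm:comp} applies to $\overline H$.
With Proposition~\ref{prop:ptf}, it gives
$\|u^{\veps_n}-u^{\veps_n'}\|_\infty\to0$ for any two sequences
$\veps_n,\veps_n'\to0$. So $u^\veps$ converges uniformly to a bounded, uniformly
continuous function $u$, with $u(\cdot,0)=u_0$. A maximum point of $u-\phi$ is
an almost maximum point of $u^{\veps_n}-\phi$, and likewise for minima. Hence
$u$ solves \eqref{eq:eff}, by Proposition~\ref{prop:ptf}. It is unique by
Lemma~\ref{lem:exact} and Theorem~\ref{thm:comp}. Finally, $u^\veps$ and $u$ are
uniformly continuous, so they are solutions in split form, and every solution in
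split form satisfies Definition~\ref{def:sol}.
\end{proof}

\begin{remark}
Hypothesis $(K2)$ was used only to ensure that no kernel $K_0^a(\xi,\cdot)$
vanishes identically.
\end{remark}

\section{Appendix}

\subsection{Perron's method}\label{sec:Perron}
We recall Ishii's argument \cite{I} in our setting. Let $\mathcal S$ be the set
of subsolutions of $u_t+\HH=0$ with $u(\cdot,0)\le u_0$, and let
$U=\sup\mathcal S$. The set $\mathcal S$ is stable under finite maxima. It
contains $\phi_0-C_0t$ for each $\phi_0\le u_0$ in $\mathcal C^2_b$, with $C_0$
as in Lemma~\ref{lem:exact}. By this and that lemma,
$|U-u_0|\le\omega_0(t)$.

Let $U^*-\phi$ have its maximum at $X$, with $t>0$. Choose uniformly bounded
$u_n\in\mathcal S$ and $X_n\to X$ with $u_n(X_n)\to U^*(X)$. Then $X_n$ is an
almost maximum point of $u_n-\phi$, so $E[\phi](X)\le0$ by
Lemma~\ref{lem:exact}. Hence $U=U^*\in\mathcal S$.

Suppose that $\phi$ touches $U_*$ globally from below at $X$, with $t>0$ and
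$E[\phi](X)<0$. For small $r$, the function
$w=\phi+r\big(r^2/4-\chi(\cdot-X)\big)$ satisfies $E[w]<0$ in $B_r(X)$ and $w<U$
elsewhere. So $\max(U,w)\in\mathcal S$. But this function exceeds $U$ at some
points near $X$, a contradiction. Thus $U_*$ is a supersolution.

The same two steps apply to $\delta\psi+F_{x,g}=0$, since
$F_{x,g}(\xi,D\phi(\xi),\phi)$ is continuous in
$(\xi,\phi)\in\R^d\times\mathcal C^2_b$. The barriers are the constants
$\pm\|g\|/\delta$. The supremum is periodic because the set of subsolutions is
invariant under integer translations.

\subsection{Why a correction is needed in the non-symmetric case}
In both examples $d=1$, $b=0$ and
\[
 K^a(\xi,z)=\frac{1+\sgn(z)\,m^a(\xi,|z|)}{\pi z^2},
\]
where $|m^a|\le1/2$, $m^a=0$ for $|z|\ge1$, and $m^a$ is periodic and uniformly
Lipschitz in $\xi$. Then $(K0)$--$(K3)$ hold, and $\mathcal I^a=-\half$.

\begin{example}[No convergence without $(K4)$(i)]\label{ex:1}
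Take $\mu\in\mathcal C_c^\infty((1,3))$ with $\mu(2)=1$. Let
$\A=\{0\}\cup\{4^{-n}:n\ge n_0\}$ with $n_0$ large, and
\[
 m^a(r)=\tfrac\pi2\,a\,\mu'(a|\ln r|),\qquad 0<r<1 .
\]
The kernel is continuous in $(a,z)$ for $z\ne0$. We have
$\sup_{s\le r}|m^a(s)|\le Ca\,\1_{\{a|\ln r|<3\}}$, so $(Kns)$ holds and
$|m^a(r)|\le C/|\ln r|$. Here $b_K^a=0$, but
$\int_{\veps<|z|<1}zR^a\,dz=\mu(a|\ln\veps|)$. For smooth periodic $\psi$ and
$\xi=x/\veps$, it follows that
\[
 -\mathcal L^a\big(x,\xi,\veps\psi(\cdot/\veps)\big)
 =\half\psi(\xi)+\mu(a|\ln\veps|)\,\psi'(\xi)+o(1).
\]
The error is uniform in $a$ and $x$, since it is at most
$C\int\min(z^2/\veps,\veps)\,|m^a(|z|)|z^{-2}dz\le C/|\ln\veps|$. Choose
\[
 u_0=0,\qquad \psi_1(\xi)=\sin2\pi\xi,\qquad f=\half\psi_1+(\psi_1')^+ .
\]
All the hypotheses of \cite[Theorem 5.3]{CGT} are then satisfied.

If $|\ln\veps|=2\cdot4^n$ with $n\ge n_0$, the values of $\mu(a|\ln\veps|)$ are
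exactly $0$ and $1$. So $\veps\psi_1(x/\veps)$ solves \eqref{eq:eps} up to
$o(1)$, and $u^\veps\to0$ by comparison.

If $|\ln\veps|=4^n$, all these values are $0$. Since $f$ has mean $2$, there is
a smooth periodic $\psi_2$ with $\half\psi_2\le f-1$. Then
$\veps\psi_2(x/\veps)-\veps\|\psi_2\|_\infty+t/2$ is a subsolution for large
$n$, and $\liminf u^\veps\ge t/2$. Thus $(u^\veps)$ does not converge.
\end{example}

\begin{example}[No Lipschitz corrector without $(K4)$(ii)]\label{ex:2}
Let $\A$ be a single point. Any continuous periodic function $\beta$ occurs as
$b_K$. To see this, write $\beta=\sum\beta_j$, with $\beta_j$ smooth and
periodic and $\sum\|\beta_j\|_\infty<\infty$. Take
$\mu\in\mathcal C_c^\infty((1,3))$ with integral $1$, and set
\[
 m(\xi,r)=-\frac\pi2\sum_j\beta_j(\xi)\,a_j\,\mu(a_j|\ln r|),\qquad 0<r<1,
\]
where the $a_j>0$ make $\sum a_j\|\beta_j\|_{\mathcal C^1}$ small. Then
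$b_K=\beta$, and
\[
 \int_0^1\sup_{\xi}\sup_{s\le r}|m(\xi,s)|\,\frac{dr}r
 \le C\sum_j\|\beta_j\|_\infty<\infty .
\]
This is the uniform Dini condition of \cite[Section 2.3]{CGT}. It implies
$(Kns)$ and $(K4)$(i).

Now let $\psi_0=\sum_{n\ge1}n^{-2}\sin2\pi n\xi$. Its derivative
$\psi_0'=-2\pi\ln|2\sin\pi\xi|$ is square integrable and unbounded, while
$\half\psi_0=\pi^2(1-2\xi)$ on $(0,1)$. Let $0\le\theta\le1$ be a smooth
periodic cutoff, equal to $1$ near $\Z$ and with small support, and set
\[
 \beta=\theta\,\frac{\half\psi_0}{\psi_0'},\qquad f=(1-\theta)\half\psi_0 .
\]
Then $\beta$ extends continuously by $0$ on $\Z$, $|\beta|\le1/2$, $f$ is
smooth, and $\half\psi_0-\beta\psi_0'=f$ a.e.

The cell problem for $p=0$ and $\phi=0$ is $\half\psi-\beta\psi'-f=\lambda$.
Suppose it has a Lipschitz periodic solution $\psi$. The sup- and
inf-convolutions of $\psi$ are uniformly Lipschitz and twice differentiable
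a.e., and they satisfy the corresponding inequalities a.e., up to $o(1)$. They
converge weakly to $\psi$ in $H^1(\R/\Z)$, so the equation holds a.e. Thus
$w=\psi-\psi_0$ satisfies $\half w=\beta w'+\lambda$. Multiplying by $\half w$,
which has mean zero and the same $L^2$ norm as $w'$, we get
$\|w'\|_{L^2}^2\le\frac12\|w'\|_{L^2}^2$. So $\psi'=\psi_0'$ is unbounded, a
contradiction.
\end{example}

We make no claim for kernels as in Example~\ref{ex:2}, where $\overline H$ would
first have to be redefined through correctors that are not Lipschitz.

\begin{thebibliography}{99}

\bibitem{BCT} M.~Bardi, A.~Cesaroni and E.~Topp.
Cauchy problem and periodic homogenization for nonlocal Hamilton-Jacobi
equations with coercive gradient terms.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 150:3028--3059, 2020.

\bibitem{BCCI} G.~Barles, E.~Chasseigne, A.~Ciomaga and C.~Imbert.
Lipschitz regularity of solutions for mixed integro-differential equations.
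\emph{J. Differential Equations}, 252:6012--6060, 2012.

\bibitem{BCI} G.~Barles, E.~Chasseigne and C.~Imbert.
H\"older continuity of solutions of second-order non-linear elliptic
integro-differential equations. \emph{J. Eur. Math. Soc.}, 13:1--26, 2011.

\bibitem{BI} G.~Barles and C.~Imbert.
Second-order elliptic integro-differential equations: viscosity solutions'
theory revisited. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire},
25:567--585, 2008.

\bibitem{BS} G.~Barles and P.~E. Souganidis.
Convergence of approximation schemes for fully nonlinear second order equations.
\emph{Asymptotic Anal.}, 4:271--283, 1991.

\bibitem{B} P.~Bernard.
Lasry-Lions regularization and a lemma of Ilmanen. arXiv:1001.3129.

\bibitem{CGT} A.~Ciomaga, D.~Ghilli and E.~Topp.
Periodic homogenization for weakly elliptic Hamilton-Jacobi-Bellman equations
with critical fractional diffusion. arXiv:2002.09252.

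\bibitem{CRT} A.~Ciomaga, A.~Rodr\'iguez-Paredes and E.~Topp.
$C^{\sigma+\alpha}$ regularity for fractional Hamilton-Jacobi equations, and
rates of convergence in periodic homogenization. arXiv:2610.16211.

\bibitem{E} L.~C. Evans.
The perturbed test function method for viscosity solutions of nonlinear PDE.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 111:359--375, 1989.

\bibitem{GMS} N.~Guillen, C.~Mou and A.~\'Swi\k{e}ch.
Coupling L\'evy measures and comparison principles for viscosity solutions.
arXiv:1805.06955.

\bibitem{I} H.~Ishii.
Perron's method for Hamilton-Jacobi equations.
\emph{Duke Math. J.}, 55:369--384, 1987.

\bibitem{IL} H.~Ishii and P.-L. Lions.
Viscosity solutions of fully nonlinear second-order elliptic partial
differential equations. \emph{J. Differential Equations}, 83:26--78, 1990.

\bibitem{LL} J.-M. Lasry and P.-L. Lions.
A remark on regularization in Hilbert spaces.
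\emph{Israel J. Math.}, 55:257--266, 1986.

\bibitem{LiW} M.~Liang and J.~Wang.
Spatial regularity of semigroups generated by L\'evy type operators.
arXiv:1804.03781.

\bibitem{LPV} P.-L. Lions, G.~Papanicolaou and S.~R.~S. Varadhan.
Homogenization of Hamilton-Jacobi equations. Manuscript, 1986.

\bibitem{LW} D.~Luo and J.~Wang.
Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy
noises. arXiv:1604.07206.

\bibitem{MS} C.~Mou and A.~\'Swi\k{e}ch.
Uniqueness of viscosity solutions for a class of integro-differential equations.
\emph{NoDEA Nonlinear Differential Equations Appl.}, 22:1851--1882, 2015.

\bibitem{RT} A.~Rodr\'iguez-Paredes and E.~Topp.
Rates of convergence in periodic homogenization of nonlocal
Hamilton-Jacobi-Bellman equations. arXiv:2012.02908.

\bibitem{S} R.~W. Schwab.
Periodic homogenization for nonlinear integro-differential equations.
\emph{SIAM J. Math. Anal.}, 42:2652--2680, 2010.

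\bibitem{St} M.~Struwe.
The existence of surfaces of constant mean curvature with free boundaries.
\emph{Acta Math.}, 160:19--64, 1988.

\end{thebibliography}

\end{document}
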